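# Which components of a complex character variety contain Anosov representations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a complex simple Lie group $G$ of adjoint type, the components of the $G$-character variety of a closed surface are indexed by the centre of the universal cover of $G$. We determine, for every parabolic subgroup, which components contain Anosov representations. The criterion is that the central element act trivially on each self-dual fundamental module attached to the parabolic. The criterion is necessary in every genus. It is sufficient in all large genera, and in every genus for several Lie types. For example, in large genus Borel Anosov representations occur in all $n$ components for $\mathrm{PSL}(n,\mathbb C)$ when $n$ is odd, and in exactly half of them when $n$ is even.

## 1. Introduction

A representation of a closed surface group in a connected Lie group has a topological type, namely the isomorphism class of its flat bundle as a topological bundle. The type is defined without reference to dynamics, yet it can prevent a representation from being discrete and faithful.

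There are two classical examples. In $\mathrm{PSL}(2,\mathbb R)$ the discrete and faithful representations are those of extremal Euler number [Go2]. In $\mathrm{PSL}(2,\mathbb C)$ they all lift to $\mathrm{SL}(2,\mathbb C)$ [Cu], so they miss one of the two components of the character variety. In higher rank it is natural to ask which components contain Anosov representations, in the sense of Labourie [La] and Guichard–Wienhard [GW2].

In this paper we answer this question for all complex simple groups and all parabolic subgroups. For some groups we have to assume that the genus is large.

Most of what was known concerns real groups. Guichard and Wienhard [GW1] observed that an Anosov representation gives a reduction of its flat bundle over the unit tangent bundle of the surface, and they used it to define invariants. Kassel and Nolte [KN] have computed the image of the topological type of a $P$-Anosov representation in $\pi_1(G/P)$. They deduce many restrictions for split, Hermitian and orthogonal real groups. In particular, one of the three components for $\mathrm{SL}(3,\mathbb R)$ contains no Anosov representation, as was also shown by Faraco–Rungi and by Brum–Carvajales–Potrie [BCP]. Complex flag manifolds are simply connected, so the Kassel–Nolte formula gives no restriction for complex groups. Our obstruction comes instead from the fundamental group of a Levi subgroup, and from the effect on it of reversing geodesics.

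For existence we cannot rely on direct sums, since a component may contain no reducible representation. We start from an Anosov representation that commutes with a circle, and rotate slowly along that circle as we travel around a long cyclic cover of the surface. Spreading a fixed amount of twisting over a surface of large genus goes back to the hyperbolic disc bundles of Gromov, Lawson and Thurston [GLT].

The closest existence result is the recent one of Bronstein, Davalo and Li [BDL]. They use cyclic Higgs bundles to produce Anosov representations in complex simple groups, in every genus, and bundles for a centralizer also appear in their construction. Their main theorem concerns one particular parabolic subgroup of each group. For $\mathrm{SL}(n,\mathbb C)$ it is the stabilizer of a line and a hyperplane.

## 2. The main result

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\Gamma_g=\pi_1(S)$, with standard generators $a_i,b_i$. Let $\widetilde G$ be a simply connected complex simple Lie group with centre $Z$, and put $G=\widetilde G/Z$.

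**Definition 2.1.** The *type* of $\rho:\Gamma_g\to G$ is
$$z(\rho)=\prod_{i=1}^g\big[\widetilde{\rho(a_i)},\widetilde{\rho(b_i)}\big]\in Z\cong\pi_1(G),$$
where the tildes denote arbitrary lifts to $\widetilde G$.

By a theorem of J. Li [Li], the representations of each type $z\in Z$ form one non-empty connected component $\mathcal R^z(S,G)$ of the character variety. Thus
$$\mathcal R(S,G)=\coprod_{z\in Z}\mathcal R^z(S,G).$$

Fix a maximal torus and a set $\Delta$ of simple roots. We use the following notation.

- $\mathfrak a$ is the real span of the coroots, $Q\subset\mathfrak a$ is the coroot lattice, and $\Lambda\subset\mathfrak a$ is the coweight lattice. The map $x\mapsto\exp(2\pi i x)$ identifies $\Lambda/Q$ with $Z$.
- $W$ is the Weyl group, $w_0$ is its longest element, and $\iota=-w_0$.
- $V_\alpha$ is the fundamental module of $\widetilde G$ with highest weight $\varpi_\alpha$, for $\alpha\in\Delta$. The central element $\exp(2\pi ix)$ acts on it by $e^{2\pi i\varpi_\alpha(x)}$.
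- $K$ is the standard maximal compact subgroup of $\widetilde G$, and $\mu$ is the Cartan projection, defined by $h\in K\exp(\mu(h))K$ with $\mu(h)$ dominant. It descends to $G$.

The module $V_\alpha$ is self-dual exactly when $\iota\alpha=\alpha$. In that case $Z$ acts on it by signs.

**Definition 2.2.** Let $\emptyset\neq\theta\subset\Delta$. A representation $\rho$ of $\Gamma_g$ in $G$ or $\widetilde G$ is *$\theta$-Anosov* if there are $\kappa,C>0$ such that
$$\alpha(\mu(\rho(\gamma)))\ge\kappa|\gamma|-C\qquad\text{for all }\alpha\in\theta,\ \gamma\in\Gamma_g,$$
where $|\gamma|$ is the word length. It is *Borel Anosov* if it is $\Delta$-Anosov.

This is equivalent to the original definition by [KLP, BPS]. Anosov representations of $\Gamma_g$ are discrete and faithful. A Fuchsian representation composed with the principal $\mathrm{PSL}(2,\mathbb C)\to G$ is Borel Anosov and has trivial type, so the question concerns the components with $z\neq1$.

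For $z\in Z$ define
$$\Delta_z=\{\alpha\in\Delta:\ \iota\alpha=\alpha\text{ and }z\text{ acts on }V_\alpha\text{ by }-1\},\qquad \Theta_z=\Delta\setminus\Delta_z .$$

**Theorem 2.3 (Main Theorem).** *Let $G$ be a complex simple Lie group of adjoint type, let $z\in Z$, and let $\emptyset\ne\theta\subset\Delta$.*

1. *For every $g\ge2$, if $\mathcal R^z(S,G)$ contains a $\theta$-Anosov representation, then $\theta\subset\Theta_z$.*
2. *There is an integer $g_0=g_0(G)$ such that the converse holds for every $g\ge g_0$.*

For $z\neq1$ the excluded roots are as follows, in Bourbaki's numbering.

| Type | $z$ | $\Delta_z$ |
|---|---|---|
| $A_{n-1}$ | $e^{2\pi ik/n}$ | $\{\alpha_{n/2}\}$ if $n$ is even and $k$ is odd; empty otherwise |
| $B_n$ | non-trivial | $\{\alpha_n\}$ |
| $C_n$ | $-1$ | the $\alpha_i$ with $i$ odd |
| $D_n$ | maps to $1\in\mathrm{SO}(2n)$ | $\{\alpha_{n-1},\alpha_n\}$ if $n$ is even; empty if $n$ is odd |
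| $D_n$ | maps to $-1\in\mathrm{SO}(2n)$ | the $\alpha_i$ with $i\le n-2$ odd and, if $n$ is even, one of $\alpha_{n-1},\alpha_n$ |
| $E_6$ | non-trivial | empty |
| $E_7$ | non-trivial | $\{\alpha_2,\alpha_5,\alpha_7\}$ |

**Remark 2.4.** In every case the roots in $\Delta_z$ are mutually orthogonal. The set $\Theta_z$ is empty only for the non-trivial type in $\mathrm{PSL}(2,\mathbb C)$.

**Corollary 2.5.** *Let $g\ge g_0(G)$. If $G\ne\mathrm{PSL}(2,\mathbb C)$, then every component of $\mathcal R(S,G)$ contains Anosov representations. The number of components containing Borel Anosov representations is*

- *$n$ for $\mathrm{PSL}(n,\mathbb C)$ with $n$ odd, and $n/2$ with $n$ even;*
- *$2$ in type $D_{2m+1}$, and $3$ in type $E_6$;*
- *$1$ in all other cases.*

## 3. Special cases

For several families the hypothesis on the genus can be removed. There is nothing to prove in types $A_1$, $G_2$, $F_4$ and $E_8$. We treat three further cases using the results of Section 4, which does not depend on this section. We then give an application to real groups.

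### 3.1. The cases $D_{2m}$ and $E_7$

Here $g_0=2$. Let $z\ne1$, and embed $\mathrm{SU}(2)$ diagonally in the product of the commuting root subgroups $\mathrm{SL}(2,\mathbb C)_\alpha$, $\alpha\in\Delta_z$. The element $-1$ maps to $\exp(\pi i\sum_{\alpha\in\Delta_z}\alpha^\vee)$. Since $\iota$ is the identity, this element and $z$ agree under every fundamental weight, so they are equal.

Take the representation $\rho_0:\Gamma_g\to\widetilde G$ of Proposition 4.3. It commutes with this $\mathrm{SU}(2)$, because orthogonal roots in a simply laced system are strongly orthogonal. Multiply $\rho_0(a_1)$ and $\rho_0(b_1)$ by the unit quaternions $\mathbf i$ and $\mathbf j$. Since $[\mathbf i,\mathbf j]=-1$, we obtain a representation in $G$ of type $z$, with the same Cartan projections as $\rho_0$. It is $\theta$-Anosov with $|\theta|=|\Theta_z|$, and Theorem 4.1 forces $\theta=\Theta_z$.

### 3.2. The case $C_n$ with $n$ odd

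Again $g_0=2$. The group $\mathrm{Sp}(\mathbb C^n\otimes\mathbb C^2)$ contains $\mathrm{SO}(n,\mathbb C)\times\mathrm{SU}(2)$. A principal Fuchsian representation in the first factor has Cartan projections proportional to
$$(n-1,n-1,n-3,n-3,\dots,2,2,0).$$
It is therefore Anosov for $\{\alpha_2,\alpha_4,\dots,\alpha_{n-1}\}=\Theta_{-1}$. Twisting by $\mathbf i$ and $\mathbf j$ as above makes its type $-1$.

### 3.3. The case $B_n$

Here $g_0=2$ follows from known results. Collier [Co] constructs components of the $\mathrm{SO}(n,n+1)$-character variety whose Higgs bundles have underlying orthogonal bundle
$$M\oplus M^{-1}\oplus\bigoplus_{j=1-n}^{n-1}\mathcal K^j,\qquad 0<\deg M\le n(2g-2),$$
where $\mathcal K$ is the canonical bundle. For $\deg M=1$ the second Stiefel–Whitney class is non-zero, so the type in $\mathrm{SO}(2n+1,\mathbb C)$ is non-trivial.

For $n=2$ these representations are maximal, and hence $\{\alpha_1\}$-Anosov [BILW]. For $n\ge3$, adding a trivial summand places them in the exotic components for $\mathrm{SO}(n,n+2)$, each of which contains positive Anosov representations [ABCGGO]. Positive Anosov representations fill whole components [BP]. So these representations are Anosov for $\{\alpha_1,\dots,\alpha_{n-1}\}=\Theta_z$.

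### 3.4. Real forms

Part (1) of the Main Theorem applies to real groups by complexification. For example, let $p\ge3$ be odd, and let $\rho:\Gamma_g\to\mathrm{SO}_0(p,p+2)$ be Anosov for the stabilizer of an isotropic $p$-plane. Its complexification is Anosov for both half-spin nodes of $D_{p+1}$, and so has trivial type.

Consequently the positive and negative definite parts of the flat bundle have the same second Stiefel–Whitney class. The real flag manifold here is the simply connected space $\mathrm{SO}(p+2)/\mathrm{SO}(2)$, so this restriction is not visible in its fundamental group.

## 4. What lies behind the theorem: the proofs

The Main Theorem follows from three statements.

**Theorem 4.1.** *Let $\alpha\in\Delta$ satisfy $\iota\alpha=\alpha$. If $\rho:\Gamma_g\to G$ is $\{\alpha\}$-Anosov, then $z(\rho)$ acts trivially on $V_\alpha$.*

**Theorem 4.2.** *Let $\rho_0:\Gamma_2\to\widetilde G$ be $\theta$-Anosov. Suppose that $x\in\Lambda$ and that the compact group $U=\exp(i\mathbb Rx)$ commutes with the image of $\rho_0$. Then for every sufficiently large $g$ there is a $\theta$-Anosov representation $\Gamma_g\to G$ of type $\exp(2\pi ix)$.*

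**Proposition 4.3.** *Let $g\ge2$, and let $z\in Z$ with $\Theta_z\neq\emptyset$. There are $x\in\Lambda$ with $\exp(2\pi ix)=z$, a set $\theta\subset\Delta$ with $|\theta|=|\Theta_z|$, and a $\theta$-Anosov representation $\rho_0:\Gamma_g\to\widetilde G$ commuting with $\exp(i\mathbb Rx)$. Its image lies in the group generated by the root subgroups for the roots orthogonal to $\Delta_z$.*

*Proof of Theorem 2.3.* Part (1) is Theorem 4.1. For part (2), apply Theorem 4.2 to the representation given by Proposition 4.3 in genus two. For all large $g$ this yields a representation of type $z$ that is Anosov for a set of $|\Theta_z|$ simple roots. By part (1) this set is contained in $\Theta_z$, and so equals $\Theta_z$. The representation is then $\theta$-Anosov for every non-empty $\theta\subset\Theta_z$. Since $Z$ is finite, one $g_0$ works for all $z$. ∎

### 4.1. The obstruction

*Proof of Theorem 4.1.* Let $P\subset G$ be the maximal parabolic subgroup attached to $\alpha$, and let $L$ be its standard Levi subgroup. Then $L$ is connected and $\pi_1(L)=\Lambda/Q_L$, where $Q_L$ is spanned by the simple coroots other than $\alpha^\vee$. The space $G/L$ is simply connected, since it is homotopy equivalent to $G/P$.

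Let $r(\varphi)\in G$ be the image, under the principal $\mathrm{PSL}(2,\mathbb C)\to G$, of the rotation matrix of angle $\varphi/2$. Then $r$ is a $2\pi$-periodic one-parameter subgroup, and the loop $r$ traversed twice is null-homotopic. The element $n=r(\pi)$ represents $w_0$. Because $\iota\alpha=\alpha$, it normalizes $L$. The space of transverse pairs in $G/P\times G/P$ is $G/L$, and exchanging the two entries of a pair is right multiplication by $n$.

An $\{\alpha\}$-Anosov representation has a continuous equivariant map $\xi:\partial\Gamma_g\to G/P$ sending distinct points to transverse flags [GW2]. Give $S$ a hyperbolic metric, and let $E\to S$ be the flat principal $G$-bundle. Apply $\xi$ to the two ends of the geodesic through $v\in T^1_yS$. This gives an $L$-orbit $R_v\subset E_y$, depending continuously on $v$, with
$$R_{-v}=R_v\,n.\tag{4.1}$$
From now on we use only continuity and (4.1).

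**Normalization on a disc.** Over a disc in $S$ choose a section $\sigma$ of $E$ and a unit vector field $u_0$. Write $R_{e^{i\varphi}u_0(y)}=\sigma(y)\lambda_y(\varphi)$. Each $\lambda_y$ belongs to the space
$$\mathcal L=\{\lambda:\mathbb R\to G/L\ \text{ continuous},\ \lambda(\varphi+\pi)=\lambda(\varphi)n\}.$$
Evaluation at $0$ fibres $\mathcal L$ over $G/L$. Each fibre is the space of paths between two given points of $G/L$, which is path connected. Hence $\mathcal L$ is path connected.

We may therefore modify $R$ inside the disc, keeping (4.1), so that on a smaller closed disc $\mathbb D$ we have
$$R_{e^{i\varphi}u_0(y)}=\sigma(y)\,r(\varphi)\,L .$$

**The complement.** Let $S'=S\setminus\operatorname{int}\mathbb D$, and parametrize $\partial\mathbb D$ by $t\in\mathbb R/2\pi\mathbb Z$. By the Poincaré–Hopf theorem there is a unit vector field $u$ on $S'$ with $u=e^{ikt}u_0$ on $\partial\mathbb D$, where $k=\pm(2g-2)$.

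The orbits $R_{e^{i\varphi}u(y)}$ form a principal $L$-bundle over $S'\times[0,\pi]$. It has a section $s(y,\varphi)$, because $L$ is connected and $S'$ has the homotopy type of a graph. On the boundary we can write
$$s(t,\varphi)=\sigma(t)\,r(kt+\varphi)\,m_\varphi(t),\tag{4.2}$$
where the $m_\varphi$ are loops in $L$. They all have the same class in $\pi_1(L)$. Let $x\in\Lambda$ represent it.

The sections $\sigma$ and $s(\cdot,0)$ trivialize $E$ over $\mathbb D$ and $S'$, with transition loop $r(kt)m_0(t)$. Since $k$ is even, this loop is homotopic in $G$ to $m_0$. Hence
$$z(\rho)=\exp(\pm2\pi ix).$$

By (4.1), $s(y,\pi)=s(y,0)\,n\,l(y)$ for a continuous map $l:S'\to L$. Substituting in (4.2) gives
$$m_\pi(t)=n^{-1}m_0(t)\,n\;l(t).$$
The boundary of $S'$ is a product of commutators in $\pi_1(S')$, and $\pi_1(L)$ is abelian. So the loop $l|_{\partial\mathbb D}$ is null-homotopic in $L$, and therefore $x\equiv w_0x\pmod{Q_L}$.

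The weight $\varpi_\alpha$ vanishes on $Q_L$ and satisfies $w_0\varpi_\alpha=-\varpi_\alpha$. It follows that $\varpi_\alpha(x)=-\varpi_\alpha(x)$, so $\varpi_\alpha(x)=0$. Thus $z(\rho)$ acts trivially on $V_\alpha$. ∎

### 4.2. The models

We need representations in $\mathrm{SL}(2,\mathbb C)$ whose displacement functions stay uniformly away from finitely many linear relations. We obtain them from Uhlenbeck's equivariant minimal surfaces [Uh]. The upper bound in (4.3) below is a special case of the domination phenomenon of Deroin and Tholozan [DT]. Bocheński and Morita [BM] make a similar use of convex cocompact representations with different length spectra, to construct proper actions.

Let $o\in\mathbb H^3$ be the point fixed by $\mathrm{SU}(2)$.

**Lemma 4.4.** *Let $g\ge2$, and let $\mathcal F$ be a finite set of non-zero linear forms on $\mathbb R^k$. There are representations $\rho_1,\dots,\rho_k:\Gamma_g\to\mathrm{SL}(2,\mathbb C)$, signs $\epsilon_f$ and a constant $\kappa>0$ such that the functions $\ell_i(\gamma)=\operatorname{dist}(o,\rho_i(\gamma)o)$ satisfy*
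$$\epsilon_f\,f(\ell_1(\gamma),\dots,\ell_k(\gamma))\ge\kappa|\gamma|\qquad\text{for all }f\in\mathcal F,\ \gamma\in\Gamma_g.$$

*Proof.* Fix a hyperbolic metric $h$ on $S$ and a base point in $\widetilde S$. Let $\ell(\gamma)$ be the displacement of the base point, which is comparable to $|\gamma|$. Fix a holomorphic quadratic differential $q\neq0$, and normalize its pointwise norm by $\det_h(\operatorname{Re}q)=-|q|^2$. Consider the equation
$$\Delta_hu=e^{2u}-1+t^2|q|^2e^{-2u}.$$
The operator $\Delta_h-2$ is invertible. So for small $t$ the implicit function theorem gives smooth solutions $u_t$, with $u_t\to0$ as $t\to0$.

At a maximum of $u_t$ the equation gives $u_t\le0$. If the maximum were $0$, the strong maximum principle would give $u_t\equiv0$, which is impossible for $t\ne0$. Hence $\max u_t<0$ for $t\neq0$.

The metric $e^{2u_t}h$ and the second fundamental form $\operatorname{Re}(tq)$ satisfy the Gauss and Codazzi equations in $\mathbb H^3$. They define an equivariant isometric immersion $\widetilde S\to\mathbb H^3$, which we normalize to send the base point to $o$. Its holonomy is a continuous deformation of a Fuchsian representation, so it lifts to $\mathrm{SL}(2,\mathbb C)$. Let $\ell^t$ be its displacement function. Clearly $\ell^t\le e^{\max u_t}\ell$.

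The principal curvatures are bounded by a number $k_t$ that tends to $0$ with $t$. Geodesics of the surface are therefore sent to curves of curvature at most $k_t<1$. Along such a curve, let $R$ be the distance from the initial point and $\psi$ the angle with the radial direction. Then $\psi(0)=0$ and $\psi'\le k_t-\coth R\,\sin\psi$, so $\psi\le\arcsin k_t$ throughout. Thus $R'\ge\sqrt{1-k_t^2}$, and $\ell^t\ge\sqrt{1-k_t^2}\,e^{\min u_t}\ell$. Together, the two bounds give
$$(1-b(t))\,\ell\le\ell^t\le(1-a(t))\,\ell,\qquad a(t)>0,\quad \lim_{t\to0}b(t)=0.\tag{4.3}$$

Take $\ell_1=\ell$, and $\ell_i=\ell^{t_i}$ for $i\ge2$. Make the invertible linear change of variables
$$\delta_1=\ell_1,\qquad\delta_i=\ell_1-\ell_i\quad(i\ge2).$$
Given $\eta>0$, by (4.3) we can choose $t_2,t_3,\dots$ successively so that $\delta_{i+1}\le\eta\,\delta_i$ on all of $\Gamma_g$. Each $\delta_i$ is also bounded below by a positive multiple of $\ell$.

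Write $f\in\mathcal F$ as $\sum C_i\delta_i$, and let $C_j$ be its first non-zero coefficient. If $\eta$ is small enough, depending only on $\mathcal F$, then $\operatorname{sign}(C_j)\,f\ge\frac12|C_j|\,\delta_j$. ∎

*Proof of Proposition 4.3.* Identify $\mathfrak a$ with its dual by a $W$-invariant inner product, and put
$$\mathfrak b=\{v\in\mathfrak a:\ \iota v=v,\ \ \alpha(v)=0\text{ for all }\alpha\in\Delta_z\}.$$
This space is spanned by the vectors $\varpi_\alpha+\varpi_{\iota\alpha}$ with $\alpha\in\Theta_z$. By Remark 2.4, the roots that vanish identically on $\mathfrak b$ are exactly $\pm\Delta_z$.

**Choice of $x$.** Start with any $x\in\Lambda$ such that $\exp(2\pi ix)=z$.

- If $\iota\alpha\neq\alpha$, then $(\varpi_\alpha+\varpi_{\iota\alpha})(x)$ is an integer, because $\varpi_\alpha-w_0\varpi_\alpha$ lies in the root lattice.
- If $\iota\alpha=\alpha$ and $\alpha\in\Theta_z$, then $\varpi_\alpha(x)$ is an integer, by the definition of $\Theta_z$.

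Subtracting integer multiples of simple coroots, one for each $\iota$-orbit in $\Theta_z$, we make all these integers zero. Then $x\perp\mathfrak b$, and still $\exp(2\pi ix)=z$.

**A subgroup commuting with $x$.** The reflections $s_\alpha$, $\alpha\in\Delta_z$, commute with one another and with $w_0$. Hence $w=w_0\prod_{\alpha\in\Delta_z}s_\alpha$ is an involution. It is the identity on the span of $\Delta_z$ and equals $-\iota$ on the orthogonal complement. Its $(-1)$-eigenspace is therefore $\mathfrak b$.

Every involution in a Weyl group is a product of reflections in mutually orthogonal roots [Ca]. So $\mathfrak b$ has an orthogonal basis of roots $\beta_1,\dots,\beta_k$. If $\beta_i+\beta_j$ is a root, then $\beta_i$ and $\beta_j$ are short, and we replace them by the orthogonal long roots $\beta_i\pm\beta_j$. After finitely many steps the $\beta_i$ are strongly orthogonal. They then define a homomorphism
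$$\Phi:\mathrm{SL}(2,\mathbb C)^k\to\widetilde G,\qquad \Phi(\mathrm{SU}(2)^k)\subset K.$$
Its image commutes with $\exp(i\mathbb Rx)$, since $\beta_i(x)=0$ for all $i$.

**The representation.** Apply Lemma 4.4 to the non-zero forms
$$(\ell_1,\dots,\ell_k)\longmapsto\beta\Big(\tfrac12\sum_i\ell_i\beta_i^\vee\Big),$$
where $\beta$ runs over the roots outside $\pm\Delta_z$. Put
$$\rho_0=\Phi\circ(\rho_1,\dots,\rho_k),\qquad v(\gamma)=\tfrac12\sum_i\ell_i(\gamma)\beta_i^\vee.$$
Then $\rho_0(\gamma)\in K\exp(v(\gamma))K$. The roots $\pm\Delta_z$ vanish on every $v(\gamma)$. Every other root has a fixed sign on the $v(\gamma)$ with $\gamma\neq1$, and has absolute value at least $\kappa|\gamma|$.

Hence a single element $w_1\in W$ makes all the $v(\gamma)$ dominant, and $\mu(\rho_0(\gamma))=w_1v(\gamma)$. The simple roots vanishing on these vectors form a base of the root system $w_1(\pm\Delta_z)$, so there are $|\Delta_z|$ of them. The representation $\rho_0$ is Anosov for the set $\theta$ of the remaining $|\Theta_z|$ simple roots. ∎

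### 4.3. Changing the type

The model has a centralizer of positive dimension, so the implicit function theorem does not apply to the surface relation at the model. We use instead the following weak form of the flatness of commutator maps (compare [Li]).

**Lemma 4.5.** *Let $m=\dim_{\mathbb C}G$. The map $\widetilde G^{2m}\to\widetilde G$ given by a product of $m$ commutators is open.*

*Proof.* The differential at a tuple is surjective unless the tuple fixes a non-zero vector of $\mathfrak g$ [Go1, §3.7]. The stabilizer of such a vector has dimension at most $m-1$. Letting the line through the vector vary, we see that the critical set has dimension at most
$$(m-1)+2m(m-1)<2m^2-m.$$
Every fibre thus has dimension at most $2m^2-m$, which is the difference between the dimensions of the source and the target. A holomorphic map of connected complex manifolds with this property is open, by Remmert's open mapping theorem. ∎

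Write $\Gamma_2=\langle a,b,c,d\mid[a,b][c,d]\rangle$. Let $\Sigma$ be the corresponding surface of genus two, with one vertex, four oriented edges and one face. Every finite cover $S$ of $\Sigma$ inherits a cell structure.

Suppose that the oriented edges of $S$ are labelled by elements of $\widetilde G$, and that the product of the labels around each face is central. Multiplying labels along loops then defines a representation $\pi_1(S)\to G$. Its type is the product of these central elements, up to the inversion that comes from the choice of orientation.

Let $\rho_0$ and $U$ be as in Theorem 4.2, and fix a Riemannian metric on $\widetilde G$. We call a labelling as above *$\varepsilon$-good* if every edge lying over a generator $s\in\{a,b,c,d\}$ has its label within $\varepsilon$ of the compact set $\rho_0(s)U$. The element of $U$ may vary arbitrarily from edge to edge.

The next lemma is the usual cone argument for the stability of Anosov representations. The point is that it is uniform over all covers.

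**Lemma 4.6.** *There is $\varepsilon>0$ such that every $\varepsilon$-good labelling of a connected finite cover of $\Sigma$ defines a $\theta$-Anosov representation.*

*Proof.* Let $V$ be the irreducible $\widetilde G$-module of highest weight $\sum_{\alpha\in\theta}\varpi_\alpha$, with a $K$-invariant norm. The two largest singular values of $h\in\widetilde G$ on $V$ satisfy
$$\log\frac{\sigma_1(h)}{\sigma_2(h)}=\min_{\alpha\in\theta}\alpha(\mu(h)).\tag{4.4}$$

Write $\Sigma=\Gamma_2\backslash\mathbb H^2$, with geodesic flow $\phi_t$. By (4.4) and [BPS], the flat bundle of $\rho_0$ with fibre $V$ has a dominated splitting over $T^1\Sigma$ whose dominant summand is a line. Thus we have decompositions $V=E_v\oplus F_v$ for $v\in T^1\mathbb H^2$, with $\dim E_v=1$, which are continuous, $\rho_0$-equivariant and constant along flow lines. Such a splitting is unique, so $U$ preserves it.

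Choose a continuous, equivariant family of $U$-invariant Hermitian norms $\|\cdot\|_v$ with $E_v\perp F_v$. Domination gives $T>0$ with the following property. For $t\ge T$, the identity map
$$(V,\|\cdot\|_v)\to(V,\|\cdot\|_{\phi_tv})$$
has norm on $F_v$ at most one quarter of its norm on $E_v$.

**Cutting a geodesic.** Fix $p\in\mathbb H^2$. Let $\gamma\in\pi_1(S)\subset\Gamma_2$ satisfy $\operatorname{dist}(p,\gamma p)\ge T$. Divide the geodesic from $\gamma p$ to $p$ into $n$ segments with lengths in $[T,2T]$. Let $v_n,\dots,v_0$ be its unit tangent vectors at the division points, so that $v_0$ is based at $p$.

Choose $\gamma_j\in\Gamma_2$, with $\gamma_0=1$ and $\gamma_n=\gamma$, such that $v_j'=\gamma_j^{-1}v_j$ is based within $\operatorname{diam}\Sigma$ of $p$. The elements $\tau_j=\gamma_{j-1}^{-1}\gamma_j$ lie in a finite set that depends on neither $\gamma$ nor $S$. By equivariance, for each $u\in U$ the map
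$$\rho_0(\tau_j)u:(V,\|\cdot\|_{v'_j})\to(V,\|\cdot\|_{v'_{j-1}})$$
respects the splittings, and its norm on $F$ is at most a quarter of its norm on $E$.

Represent $\gamma=\tau_1\cdots\tau_n$ by concatenating shortest words for the $\tau_j$, and lift this loop to $S$. The product of the labels is $M_1\cdots M_n$, where $M_j$ comes from $\tau_j$. Since $U$ is compact and commutes with $\rho_0$, the distance from $M_j$ to $\rho_0(\tau_j)U$ tends to zero with $\varepsilon$, uniformly in all choices.

So for small $\varepsilon$, after rescaling by a positive number, each $M_j$ is within $1/20$ in operator norm of a block diagonal map that has norm $1$ on $E$ and norm at most $1/4$ on $F$.

**Estimating the product.** Suppose that $(e,f)\in E\oplus F$ has $\|f\|\le\|e\|$. Its image $(e',f')$ under the rescaled $M_j$ satisfies
$$\|e'\|\ge\tfrac9{10}\|e\|,\qquad\|f'\|\le\tfrac7{20}\|e\|\le\|e'\|.$$
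Hence the rescaled product has $\sigma_1\ge(9/10)^n$. Each factor has norm at most $\frac{21}{20}\cdot\frac3{10}$ on $\Lambda^2V$, so the product has $\sigma_1\sigma_2\le(63/200)^n$. Therefore
$$\frac{\sigma_1}{\sigma_2}(M_1\cdots M_n)\ge\Big(\frac{81}{100}\cdot\frac{200}{63}\Big)^n\ge2^n.$$
The norms at $v_0'$ and $v_n'$ are uniformly comparable to the fixed norm on $V$, and $n\ge\operatorname{dist}(p,\gamma p)/2T$. By (4.4) the representation is $\theta$-Anosov. ∎

*Proof of Theorem 4.2.* Let $S$ be the cyclic cover of $\Sigma$ of degree $N$ defined by $a,b,c\mapsto0$ and $d\mapsto1$. It has genus $N+1$. Its vertices are indexed by $i\in\mathbb Z/N$. There are loops $a_i,b_i,c_i$ at the vertex $i$, and an edge $d_i$ from $i$ to $i+1$. The $i$-th face has boundary
$$[a_i,b_i]\,c_i\,d_i\,c_{i+1}^{-1}\,d_i^{-1}.$$

Let $A,B,C,D$ be the images of $a,b,c,d$ under $\rho_0$. Label every $d_i$ by $D$, and label $a_i,b_i,c_i$ by elements $A_i,B_i,C_i$ to be chosen. The product around the $i$-th face is trivial when
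$$C_{i+1}=D^{-1}[A_i,B_i]\,C_i\,D.\tag{4.5}$$
The constant labels $A,B,C$ solve this recursion. In general, setting $A_i'=D^iA_iD^{-i}$ and $B_i'=D^iB_iD^{-i}$, we have
$$C_j=D^{-j}\,[A'_{j-1},B'_{j-1}]\cdots[A_0',B_0']\,C_0\,D^j.\tag{4.6}$$

**One block.** Put $C_0=C$. By (4.6) and Lemma 4.5, the element $C_m$ is an open function of $(A_i,B_i)_{0\le i<m}$. It takes the value $C$ at the constant labels.

For a large integer $\nu$, the element $\zeta=\exp(2\pi ix/\nu)\in U$ is close to the identity. We can therefore choose $A_i,B_i$ for $0\le i<m$ so that
$$C_m=C\zeta.$$
By taking $\nu$ large, we can also make all the $A_i,B_i,C_i$ with $i<m$ as close as we like to $A,B,C$.

**Repeating the block.** Since $U$ commutes with $D$, formula (4.6) shows that replacing $C_0$ by $C_0u$, with $u\in U$, replaces each $C_j$ by $C_ju$. Repeat the same block of labels $(A_i,B_i)$ a total of $\nu$ times. Then
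$$C_{km+j}=C_j\zeta^k\quad(0\le k<\nu,\ 0\le j<m),\qquad C_{\nu m}=Cz,$$
where $z=\exp(2\pi ix)$.

Now let $N\ge\nu m$ be arbitrary, and put $A_i=A$ and $B_i=B$ for $\nu m\le i<N$. The recursion gives $C_i=Cz$ for $\nu m\le i\le N$.

Use the elements with $0\le i<N$ as labels on $S$. The product around every face except the last is trivial. Around the last face it is $z$, because $C_N=C_0z$. We obtain a representation $\Gamma_{N+1}\to G$ of type $z^{\pm1}$. Reversing the orientation of $S$ if necessary, we may assume that the type is $z$.

Since $U$ is compact, the labelling is $\varepsilon$-good for all $N\ge\nu m$ as soon as the first block is close enough to the constant labels. By Lemma 4.6 the representation is $\theta$-Anosov. This proves the theorem for every $g\ge\nu m+1$. ∎

## 5. Conjecture

By Section 3 the classification is complete in every genus, except in types $A_n$ with $n\ge2$, $C_{2m}$ with $m\ge2$, $D_{2m+1}$ and $E_6$. For each of these groups our argument leaves finitely many genera undecided, and it does not compute $g_0$.

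The restriction enters because each handle absorbs only a small part of the rotation. The examples of Section 3.3 and those of [BDL] are not small perturbations, and they exist in every genus. This suggests that Higgs bundles may supply the missing cases.

**Conjecture 5.1.** *Theorem 2.3 holds with $g_0(G)=2$ for every complex simple group $G$.*

## References

[ABCGGO] M. Aparicio-Arroyo, S. Bradlow, B. Collier, O. García-Prada, P. B. Gothen, A. Oliveira, *$\mathrm{SO}(p,q)$-Higgs bundles and higher Teichmüller components*, Invent. Math. 218 (2019). Announced in *Exotic components of $\mathrm{SO}(p,q)$ surface group representations, and their Higgs bundle avatars* (2018).

[BP] J. Beyrer, M. B. Pozzetti, *Positive surface group representations in $\mathrm{PO}(p,q)$*, J. Eur. Math. Soc.

[BM] M. Bocheński, Y. Morita, *Exotic proper actions on homogeneous spaces via convex cocompact representations*, preprint (2025).

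[BPS] J. Bochi, R. Potrie, A. Sambarino, *Anosov representations and dominated splittings*, J. Eur. Math. Soc. 21 (2019).

[BDL] S. Bronstein, C. Davalo, Q. Li, *Anosov representations from cyclic Higgs bundles*, arXiv:2611.14302.

[BCP] J. Brum, L. Carvajales, R. Potrie, *Some deformation invariants of Anosov surface groups in $\mathrm{SL}_3(\mathbb R)$*, arXiv:2612.20756.

[BILW] M. Burger, A. Iozzi, F. Labourie, A. Wienhard, *Maximal representations of surface groups: symplectic Anosov structures*, Pure Appl. Math. Q. 1 (2005).

[Ca] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972).

[Co] B. Collier, *$\mathrm{SO}(n,n+1)$-surface group representations and Higgs bundles*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[Cu] M. Culler, *Lifting representations to covering groups*, Adv. Math. 59 (1986).

[DT] B. Deroin, N. Tholozan, *Dominating surface group representations by Fuchsian ones*, Int. Math. Res. Not. (2016).

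[Go1] W. M. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[Go2] W. M. Goldman, *Topological components of spaces of representations*, Invent. Math. 93 (1988).

[GLT] M. Gromov, H. B. Lawson, W. Thurston, *Hyperbolic 4-manifolds and conformally flat 3-manifolds*, Publ. Math. IHÉS 68 (1988).

[GW1] O. Guichard, A. Wienhard, *Topological invariants of Anosov representations*, J. Topol. 3 (2010).

[GW2] O. Guichard, A. Wienhard, *Anosov representations: domains of discontinuity and applications*, Invent. Math. 190 (2012).

[KLP] M. Kapovich, B. Leeb, J. Porti, *Anosov subgroups: dynamical and geometric characterizations*, Eur. J. Math. 3 (2017).

[KN] F. Kassel, A. Nolte, *Topological aspects of Anosov representations*, arXiv:2612.51195.

[La] F. Labourie, *Anosov flows, surface groups and curves in projective space*, Invent. Math. 165 (2006).

[Li] J. Li, *The space of surface group representations*, Manuscripta Math. 78 (1993).

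[Uh] K. Uhlenbeck, *Closed minimal surfaces in hyperbolic 3-manifolds*, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103 (1983).
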